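\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Curve shortening with a prescribed area rate]{Round points and slits in curve shortening flow with a prescribed area rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal curve shortening flow, arising in a Hele-Shaw problem, under which the enclosed area decreases at a prescribed rate $\beta$. We prove that every convex curve shrinks to a round point if and only if $\beta\le 4\pi$. For larger rates, all sufficiently thin curves degenerate to slits, and we find the exponent of collapse of the centrally symmetric ones.
\end{abstract}
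\maketitle

\section{Introduction}

Let a closed plane curve with length $L$, enclosed area $A$, curvature $\kappa$ and outer normal $\nu$ move by
\begin{equation}\label{flow}
X_t=-\Big(\kappa+\frac{\beta-2\pi}{L}\Big)\nu ,
\end{equation}
so that $dA/dt=-\beta$. By a \emph{convex curve} we mean a smooth, embedded, closed curve with $\kappa>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $\beta>2\pi$. The flow \eqref{flow} shrinks every convex curve to a point at time $T=A(0)/\beta$.
\begin{enumerate}
\item[(i.)] If $\beta\le4\pi$, the point is round: after rescaling about it to have area $\pi$, the curves converge smoothly to the unit circle.
\item[(ii.)] If $\beta>4\pi$, there is a constant $Q_\beta$ such that $L^2/A\to\infty$ as $t\to T$ whenever $L^2/A>Q_\beta$ at $t=0$.
\end{enumerate}
\end{theorem}

This settles the question of the rates for which the Gage--Hamilton theorem holds. The flow \eqref{flow} is due to Dallaston and McCue \cite{DM1,DM2}, who obtained it from a model of a contracting Hele-Shaw bubble. Their formal and numerical analysis indicates that circles, noncircular self-similar curves and slits can all occur as extinction shapes, depending on $\beta$. Roundness was proved for $\beta=2\pi$ by Gage and Hamilton \cite{GH}, and for $0<\beta<2\pi$ by Tsai and Wang \cite{TW}, who also showed that noncircular self-similar solutions exist when $\beta$ is large. Together with these results, Theorem \ref{main} says that all convex curves shrink to round points exactly when $0<\beta\le4\pi$.

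The flow at the endpoint $\beta=4\pi$ yields a sharp geometric inequality.

\begin{corollary}\label{loggage}
Every convex curve satisfies
\[
\frac1{2\pi}\int\kappa\log\kappa\,ds\ \ge\ \log\frac{L}{2A},
\]
with equality only for circles.
\end{corollary}

By Jensen's inequality this implies Gage's inequality $\int\kappa^2ds\ge\pi L/A$ \cite{Gage}. By the isoperimetric inequality it also implies the entropy inequality $\int\kappa\log\kappa\,ds\ge\pi\log(\pi/A)$, see \cite{GO}.

Neither of the usual tools detects the threshold. Gage's inequality gives
\[
\frac{d}{dt}\log\frac{L^2}{A}\le(\beta-2\pi)\Big(\frac1A-\frac{4\pi}{L^2}\Big),
\]
which has a useful sign only for $\beta\le2\pi$. Linearization shows that the round shape is stable for all $\beta<6\pi$.

Here is an outline of the proof. We add a multiple of $\log L$ to the entropy of Gage and Hamilton and obtain a scale invariant quantity that decreases along \eqref{flow}. A Harnack estimate shows that it equals $\frac12(4\pi-\beta)\log(L^2/A)$ up to a bounded error. Hence curves cannot become thin when $\beta<4\pi$, and thin curves cannot recover when $\beta>4\pi$. When $\beta=4\pi$, we decide the matter by comparing the two ends of a thin curve with grim reapers, to second order. Solutions that do not become thin are asymptotically self-similar, and we show that for $\beta\le 4\pi$ the only self-similar solution is the circle.

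In Section \ref{rates} we show that for $\beta>4\pi$ the length is at most $C(T-t)^\alpha$, where $\alpha=\max\{2\pi/\beta,1/3\}$, and that this exponent is attained.

\section{Curve shortening flow with a prescribed area rate}

Throughout, $\beta>2\pi$, and we write
\[
b=\beta-2\pi,\qquad c=\frac bL,\qquad V=\kappa+c,\qquad \tau=T-t,\qquad Q=\frac{L^2}A .
\]
We parametrize a convex curve by the angle $\theta$ of its normal $\nu=(\cos\theta,\sin\theta)$. A prime denotes $\partial_\theta$, and integrals are taken with respect to $d\theta$ over the circle unless otherwise indicated. If $h=X\cdot\nu$ is the support function and $r=1/\kappa$, then
\[
r=h''+h,\qquad |X|^2=h^2+h'^2,\qquad L=\int h=\int r,\qquad 2A=\int hr,\qquad \int Vr=\beta .
\]
The diameter $D$ and the least width $w$ satisfy $wD/2\le A\le wD$ and $2D\le L\le\pi D$. In particular,
\begin{equation}\label{width}
w\le 2\pi A/L .
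\end{equation}

The flow is the parabolic equation $h_t=-V$, in which the nonlocal term has order zero. It has a unique smooth solution for a short time (see \cite{TW}), along which
\begin{equation}\label{evol}
\kappa_t=\kappa^2(V''+V),\qquad L_t=-\int V,\qquad c_t=\frac cL\int V>0,\qquad A=\beta\tau .
\end{equation}
The enclosed regions are nested. By the maximum principle, $\kappa\ge\kappa_0$, where $\kappa_0$ is the least curvature of the initial curve.

\begin{lemma}\label{exist}
The solution exists on $[0,T)$ and satisfies $L\le C\tau^{1/3}$. In particular, it shrinks to a point.
\end{lemma}

\begin{proof}
We use the method of Tso \cite{Tso}. Suppose the maximal time of existence is less than $T$. Then the area stays bounded below, so all the curves enclose a fixed disc, which we may take to have radius $2a$ and center $0$. At a spatial maximum of $F=V/(h-a)$ we have $V''+V\le F(r-a)$, and therefore
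\[
F_t\le \frac{F\kappa(1-a\kappa)+c_t}{h-a}+F^2 .
\]
Here $c$ is bounded, $a\le h-a\le C$, $c_t\le CF$ and $\kappa=F(h-a)-c$. The right side is thus negative when $F$ is large, so $\kappa$ is bounded. The equation for $\kappa$ is then uniformly parabolic. The Krylov--Safonov and Schauder estimates bound all derivatives, and the solution extends, a contradiction.

Since $\kappa\ge\kappa_0$, the enclosed region is an intersection of discs of radius $1/\kappa_0$. It therefore contains the lens bounded by two arcs of that radius joining the ends of a diameter. Hence $\beta\tau=A\ge\kappa_0D^3/8$.
\end{proof}

From now on the extinction point is the origin, so $0<h\le L/2$. The next lemma adapts the Harnack estimates for local flows in \cite{Chow,AnH}. We write $f_-=\max\{-f,0\}$.

\begin{lemma}\label{harnack}
We have $\kappa_t\ge-V/(2t)$. Consequently, for $t\ge T/2$,
\begin{equation}\label{speed}
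V\le\frac{\sqrt2\,h}{\tau}\qquad\text{and}\qquad \int(V''+V)_-\le\frac{\beta}{T\kappa_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\kappa_t/V$. Differentiating \eqref{evol} and using $V_t=\kappa_t+c_t$ gives
\[
z_t=\kappa^2z''+2\kappa^2\frac{V'}{V}z'+2\frac V\kappa z^2+(\kappa^2-z)\frac{c_t}V .
\]
At a negative spatial minimum this yields $z_t\ge2z^2$, so $z\ge-1/(2t)$.

As $V_t\ge\kappa_t$, the function $\sqrt t\,V$ is nondecreasing. For $t\ge T/2$ it follows that $h=\int_t^TV\,dt\ge\tau V/\sqrt2$. Finally,
\[
(V''+V)_-\le \frac{V}{2t\kappa^2}\le \frac{Vr}{T\kappa_0},
\]
and $\int Vr=\beta$.
\end{proof}

We recall Minkowski's inequality, in a form that holds for arbitrary functions.

\begin{lemma}\label{mink}
For a convex curve and a smooth function $f$ on the circle,
\[
\int(f^2-f'^2)\le\frac1{2A}\Big(\int fr\Big)^2 .
\]
Equality implies $f''+f=\lambda r$, where $\lambda=\frac1{2A}\int fr$.
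\end{lemma}

\begin{proof}
Let $B(f,g)=\int(fg-f'g')$, so that $B(f,h)=\int fr$ and $B(h,h)=2A$. Then $e=f-\lambda h$ satisfies $B(e,h)=0$, and $B(f,f)=2A\lambda^2+B(e,e)$. Choose $a$ so that $e-ah$ has mean zero. Wirtinger's inequality gives $B(e,e)+2Aa^2\le0$. Thus $B(e,e)\le0$, with equality only if $a=0$ and $e''+e=0$.
\end{proof}

\begin{definition}
The \textbf{entropy} of a convex curve at rate $\beta$ is the scale invariant quantity
\[
\E=\int\log\kappa-b\log L+\frac\beta2\log A=\int\log(\kappa\sqrt A)-\frac b2\log Q .
\]
\end{definition}

For $b=0$ this is the entropy of \cite{GH}. The use of mixed volume inequalities to prove that such entropies decrease is due to Andrews \cite{AnE}.

\begin{proposition}\label{mono}
The entropy is nonincreasing along \eqref{flow}. If $\E_t=0$ at some time, then $V''+V=r/(2\tau)$ at that time.
\end{proposition}

\begin{proof}
By \eqref{evol}, $-bL_t/L=c\int V=c\int(V''+V)$. Therefore
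\begin{equation}\label{dE}
\E_t=\int(\kappa+c)(V''+V)-\frac{\beta^2}{2A}=\int(V^2-V'^2)-\frac1{2A}\Big(\int Vr\Big)^2 ,
\end{equation}
and Lemma \ref{mink} applies.
\end{proof}

\begin{lemma}\label{size}
For $t\ge T/2$,
\[
-\log4\ \le\ \frac1{2\pi}\int\log(\kappa\sqrt A)-\frac12\log Q\ \le\ \log\beta .
\]
In particular, with a constant $C_\beta$ depending only on $\beta$,
\begin{equation}\label{EQ}
\Big|\E-\frac{4\pi-\beta}2\log Q\Big|\le C_\beta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{speed}, $\kappa\le L/\tau=\beta L/A$, which gives the upper bound. For the lower bound, rotate the curve so that its least width is vertical. Then $\int r|\cos\theta|=2w$. The mean of $\log|\cos\theta|$ is $-\log2$, so Jensen's inequality and \eqref{width} give
\[
\frac1{2\pi}\int\log r\le\log\frac{2w}\pi\le\log\frac{4A}L . \qedhere
\]
\end{proof}

\section{Self-similar solutions}

\begin{definition}
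A \textbf{shrinker} of rate $\beta$ is a convex curve satisfying $\kappa+c=h$, where $c=(\beta-2\pi)/L$.
\end{definition}

These are the $\lambda$-curves studied by Chang \cite{Chang}, who found noncircular examples. They describe every solution that does not become thin.

\begin{proposition}\label{limit}
Suppose that $Q$ is bounded along a solution of \eqref{flow}. Then every sequence of times tending to $T$ has a subsequence along which $X/\sqrt{2\tau}$ converges smoothly to a shrinker of rate $\beta$.
\end{proposition}

\begin{proof}
Let $t\ge T/2$. By \eqref{speed}, $\sqrt\tau\,V$ is bounded. So is $\sqrt\tau\,|\kappa'|$, because
\[
|V'|\le\int(V'')_-\le\int V+\int(V''+V)_- .
\]
Also $\int(\sqrt\tau\,\kappa)^{-1}=L/\sqrt\tau$ is bounded. Together with the Lipschitz bound, this gives a positive lower bound for $\sqrt\tau\,\kappa$.

Given $\tau_j\to0$, the functions $(2\tau_j)^{-1/2}h(\theta,T+2\tau_jt)$ solve the same flow. By the curvature bounds and parabolic regularity, a subsequence converges smoothly on compact subsets of $t<0$. The limit is a solution with $A=\beta|t|$ and $0\le h\le C\sqrt{|t|}$. Its entropy is constant, since $\E$ is monotone and, by \eqref{EQ}, bounded.

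By Proposition \ref{mono}, the limit satisfies $r_t=-(V''+V)=-r/(2|t|)$. Hence $r/\sqrt{|t|}$ and $\sqrt{|t|}\,V$ do not depend on $t$, and $h=\int_t^0V\,dt=2|t|V$. Now take $t=-1/2$.
\end{proof}

We collect some properties of shrinkers. Integrating $\kappa+c=h$ against $r$ gives
\begin{equation}\label{area}
2A=2\pi+cL=\beta .
\end{equation}
The curvature solves $\kappa''=1/\kappa-\kappa-c$, so
\begin{equation}\label{first}
|X|^2-2\log\kappa=\kappa'^2+(\kappa+c)^2-2\log\kappa\quad\text{is constant.}
\end{equation}
The function $(\kappa+c)^2-2\log\kappa$ is strictly convex, with its minimum at the point $\kappa_*$ where $\kappa_*(\kappa_*+c)=1$. On a noncircular shrinker, therefore, $\kappa$ oscillates monotonically between values $m<\kappa_*<M$. It is even about each critical point and has least period $2\pi/n$. We have $n\ge2$, since $\int r\cos(\theta-\theta_1)=0$ for every $\theta_1$. The curve is invariant under rotation by $2\pi/n$ about the origin.

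The extreme values of $h$ are $\rho=m+c$ and $R=M+c$, and \eqref{first} gives
\begin{equation}\label{ends}
R^2-\rho^2=2\log(M/m).
\end{equation}
If $n\ge3$, then $R\le\rho/\cos(\pi/n)\le2\rho$. If $n=2$, we position the curve so that it passes through $(\pm R,0)$ and $(0,\pm\rho)$ and lies in $[-R,R]\times[-\rho,\rho]$.

\begin{proposition}\label{unique}
A shrinker of rate $\beta\in(2\pi,4\pi]$ is a circle centered at the origin.
\end{proposition}

\begin{proof}
Suppose that $\kappa$ is not constant. By \eqref{area}, $cL\le A\le2\pi$. The isoperimetric inequality then gives $L\ge4\pi c$. Hence $c^2\le1/2$, which means that $c\le\kappa_*<M$.

\medskip
Step 1. We show that $m<0.27c$. We use the test functions of Ivaki and Milman \cite{IM}, namely $f=hX_i$, where $X_1,X_2$ are the coordinates of $X$. By rotational symmetry $\int fr=0$. Also $\int(f^2-f'^2)=\int(hrX_i^2-h^2X_i'^2)$. Since $|X'|=r$, summing Lemma \ref{mink} over $i$ gives
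\[
0\ge\int\big(hr(h^2+h'^2)-h^2r^2\big)=\int\big(hrh'^2-h^2rh''\big)=\int hr^2(3\kappa-h)h'^2 .
\]
In the last step we integrated by parts and used $r'=-r^2h'$. By \eqref{first} we can write $|\kappa'|=g(\kappa)$, and the inequality becomes
\[
\int_m^M\varphi g\,d\kappa\le0,\qquad \varphi(\kappa)=\frac{(\kappa+c)(2\kappa-c)}{\kappa^2}.
\]
In particular $m<c/2$. The function $g$ increases on $[m,c]$, and $\varphi$ changes sign only at $c/2$. Hence
\[
0\ge\int_m^c\varphi g\,d\kappa\ge g(c/2)\int_m^c\varphi\,d\kappa=c\,g(c/2)\big(3-F(m/c)\big),
\]
where $F(z)=2z+\log z+1/z$. Since $F$ decreases on $(0,1/2]$ and $F(0.27)<2.94$, the claim follows.

\medskip
Step 2. Suppose $n\ge3$. Then $R^2-\rho^2\le3\rho^2<\frac32(1.27)^2<2.5$, while $2\log(M/m)>-2\log0.27>2.6$. This contradicts \eqref{ends}.

\medskip
Step 3. Suppose $n=2$. As $\kappa\ge m$, the enclosed region lies in $\{|y|\le\rho-mx^2/2\}$. Its part outside the strip $\{|y|\le c\}$ thus has area at most $8\sqrt2\,m/3<4m$. The part inside the strip is convex, with inradius $c$ and perimeter at most $L$.

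Bonnesen's inequality \cite{Oss} states that a convex region with inradius $a$, perimeter $L_0$ and area $A_0$ satisfies $aL_0\ge A_0+\pi a^2$. It gives $cL\ge A-4m+\pi c^2$, and so, by \eqref{area},
\[
2\pi\ge A\ge2\pi+\pi c^2-4m .
\]
It follows that $\pi c^2\le4m<1.08c$. Therefore $c<0.35$, $\rho<1$ and $A>5.9$. From $A\le4R\rho<5.08Rc$ we get $R>1.15/c>3$, and then $m\ge\pi c^2/4>R^{-2}$. Now \eqref{ends} gives $R^2-1<6\log R$, which is false for $R\ge3$.
\end{proof}

\begin{proposition}\label{compact}
For each $\beta>4\pi$, the ratio $Q$ is bounded on the set of shrinkers of rate $\beta$.
\end{proposition}

\begin{proof}
Suppose that $Q\to\infty$ along a sequence of shrinkers, all of area $\beta/2$. Then $R/\rho\to\infty$, so eventually $n=2$. Since $2R\rho\le A\le4R\rho$, we have $R\to\infty$, and $\rho$ is comparable to $1/R$.

By \eqref{first}, $\kappa=Me^{(|X|^2-R^2)/2}\le Re^{1/2-R}$ wherever $|X|\le R-1$. The arcs of length $R-2$ issuing from $(0,\pm\rho)$ therefore stay within $R^3e^{1/2-R}=o(\rho)$ of their tangent segments. Thus $A=(4+o(1))R\rho$ and $L=(4+o(1))R$, and
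\[
\beta-2\pi=cL\le\rho L=(1+o(1))\beta/2 .
\]
This forces $\beta\le4\pi$.
\end{proof}

\section{Extinction shapes of convex curves}

\subsection{Thin curves at the critical rate}

When $\beta=4\pi$, the estimate \eqref{EQ} says nothing about $Q$. We show instead that a thin curve loses length fast enough for $Q$ to decrease. Drugan, He and Warren \cite{DHW} bound the loss of length of a thin figure-eight by controlling its width through its area and comparing it with a grim reaper of that width. Here the leading terms of such a comparison cancel exactly. We therefore compare curvatures, which lets us compute the next term. Recall that the grim reaper of speed $k$ has curvature $k\cos\theta$.

\begin{proposition}\label{critical}
Consider a sequence of convex curves with $L=2\pi$, and let $V=\kappa+1$. Suppose that $A\to0$ and $\mu:=\int(V''+V)_-\to0$. Then $A\int V>4\pi^2$ for all but finitely many of the curves.
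\end{proposition}

\begin{proof}
Suppose that $A\int V\le4\pi^2$ along a subsequence, and write $\varepsilon=A$. All constants and all terms $O(\cdot)$, $o(\cdot)$ are uniform along this subsequence.

Place a diameter on the $x$-axis with endpoints $(\pm Z,0)$. Then $Z\ge1$, and the curve lies in $\{|y|\le\varepsilon\}$. The coordinate axes cut it into four arcs. After a reflection, each arc runs from $(Z,0)$ to the positive $y$-axis as $\theta$ runs over $[0,\theta_0]$, where $\theta_0=\pi/2+\omega$. Two arcs that meet on the $y$-axis have opposite values of $\omega$. The symbol $\sum$ denotes a sum over the four arcs.

\medskip
Step 1. Comparison with a grim reaper. Let $J$ be an interval of length at most $3\pi/4$, and let $H''+H=0$ on $J$ with $H=V$ on $\partial J$. The Dirichlet Green function of $-\partial_\theta^2-1$ on $J$ lies between $0$ and $C\operatorname{dist}(\theta,\partial J)$, so
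\begin{equation}\label{green}
V\le H+C\mu\operatorname{dist}(\theta,\partial J)\quad\text{on }J .
\end{equation}

By convexity, the upper and lower halves of the curve have slope $O(\varepsilon)$ over $|x|\le Z/2$. Hence $\omega=O(\varepsilon)$. Moreover, each half has points over both $[-Z/2,-Z/4]$ and $[Z/4,Z/2]$ at which $\kappa=O(\varepsilon)$. Applying \eqref{green} between two such points gives $V(\theta_0)\le1+O(\varepsilon)$.

Now apply \eqref{green} on $[0,\theta_0]$. There $H=V(0)g+V(\theta_0)\sin\theta/\sin\theta_0$, where
\[
g(\theta)=\frac{\sin(\theta_0-\theta)}{\sin\theta_0}=\cos\theta+\tan\omega\,\sin\theta .
\]
Since $\theta_0-\theta\le Cg$, there is a constant $C_0\ge1$ such that
\begin{equation}\label{reaper}
\kappa\le\frac1{r_0}:=kg+C_0\varepsilon\quad\text{on }[0,\theta_0],\qquad k:=V(0)+C_0\mu .
\end{equation}
The number $k$ takes one value $k_1$ on the two right arcs and one value $k_2$ on the two left arcs. From $\int_0^{\pi/3}r\cos\theta\le\varepsilon$ and \eqref{reaper} we get $k\ge1/(C\varepsilon)$.

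\medskip
Step 2. The defect $f=1/r_0-\kappa\ge0$. Measuring $\theta$ from either end of the diameter, variation of constants gives
\begin{equation}\label{below}
V(\theta)+V(-\theta)\ge2V(0)\cos\theta-\mu,\qquad0\le\theta\le\pi/2 .
\end{equation}
Integrating, we find
\begin{equation}\label{excess}
E:=\int V-2(k_1+k_2)\ge-o(1).
\end{equation}
As $\int V\le4\pi^2/\varepsilon$, both $k_1$ and $k_2$ are comparable to $1/\varepsilon$. In particular $1/r_0=k\cos\theta+O(1)$.

We claim that $f=O(1)$. For $\theta\le\pi/2-\max|\omega|$, inequality \eqref{below} bounds the sum of the two nonnegative defects at the same end of the diameter. For the remaining $\theta$ we have $f\le1/r_0=O(1)$. This proves the claim.

On each arc, $V=kg+1+C_0\varepsilon-f$ and $\int_0^{\theta_0}g=1+\omega+O(\varepsilon^2)$. Summing over the arcs gives
\begin{equation}\label{defect}
\sum\int_0^{\theta_0}f=2\pi-E+O(\varepsilon|k_1-k_2|)+o(1).
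\end{equation}
In particular $E=O(1)$.

On $I=[0,\pi/2-\sqrt\varepsilon]$, the function $k\cos\theta$ tends to infinity uniformly. Using $r-r_0=frr_0$, we obtain on $I$
\begin{equation}\label{inner}
r=\frac{1+o(1)}{k\cos\theta},\qquad g\,(r-r_0)=\frac{(1+o(1))f}{k^2\cos\theta}\ge\frac{(1-o(1))f}{k^2}.
\end{equation}

\medskip
Step 3. The length. We have $2\pi-4Z=\sum\int_0^{\theta_0}(1-\sin\theta)r$. Off $I$ we have $1-\sin\theta\le\sqrt\varepsilon\,|\cos\theta|$, and $\int r|\cos\theta|\le4\varepsilon$, so this range contributes $o(\varepsilon)$. On $I$ we use \eqref{inner} and $\int_0^{\pi/2}(1-\sin\theta)\sec\theta=\log2$. Let $\bar k$ be the harmonic mean of $k_1$ and $k_2$. Then
\begin{equation}\label{Z}
Z=\frac\pi2-\frac{\log2}{\bar k}+o(\varepsilon).
\end{equation}

\medskip
Step 4. The area. On each arc let $d(\theta)=Z-x(\theta)=\int_0^\theta r\sin$. We integrate $x\,dy=\frac12\cot\theta\,(Z^2-x^2)'\,d\theta$ by parts. The boundary terms $-\frac12Z^2\tan\omega$ cancel in pairs, leaving
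\[
A=\sum\int_0^{\theta_0}\frac{Zd-d^2/2}{\sin^2\theta}.
\]
Let $r_1=r$ on $I$ and $r_1=r_0$ off $I$, and put $d_1(\theta)=\int_0^\theta r_1\sin$. Since $d_1\le d\le Z$, replacing $d$ by $d_1$ does not increase the integral. By Fubini's theorem,
\begin{equation}\label{A}
A\ge\sum\Big(Z\int_0^{\theta_0}gr_1-\frac12\int_0^{\theta_0}\frac{d_1^2}{\sin^2\theta}\Big).
\end{equation}

We have $\int_0^{\theta_0}r_0=O(\varepsilon|\log\varepsilon|)$ and $kgr_0=1-C_0\varepsilon r_0$. Together with \eqref{inner} and $f=O(1)$, these give
\[
\int_0^{\theta_0}gr_1\ge\frac{\pi/2+\omega}k+\frac1{k^2}\int_0^{\theta_0}f-o(\varepsilon^2).
\]
Moreover, $kd_1=(1+o(1))\log\sec\theta$ on $I$, and $kd_1=O(|\log\varepsilon|)$ off $I$. Hence
\[
\frac{k^2}2\int_0^{\theta_0}\frac{d_1^2}{\sin^2\theta}\ \longrightarrow\ \frac12\int_0^{\pi/2}\frac{(\log\sec\theta)^2}{\sin^2\theta}=\int_0^{\pi/2}\log\sec\theta=\frac\pi2\log2 .
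\]

\medskip
Step 5. Conclusion. To leading order, \eqref{excess}, \eqref{Z} and \eqref{A} give
\[
4\pi^2\ge A\int V\ge(1-o(1))\,\pi^2\frac{(k_1+k_2)^2}{k_1k_2}.
\]
Thus $k_1/k_2\to1$. The error in \eqref{defect} is therefore $o(1)$, and $\sum\omega/k=o(\varepsilon^2)$. Returning to \eqref{A},
\begin{align*}
A&\ge\Big(\frac\pi2-\frac{\log2}{\bar k}\Big)\Big(\frac{2\pi}{\bar k}+\frac{2\pi-E}{\bar k^2}\Big)-\frac{2\pi\log2}{\bar k^2}-o(\varepsilon^2)\\
&=\frac{\pi^2}{\bar k}\Big[1+\frac1{\bar k}\Big(1-\frac{4\log2}\pi-\frac E{2\pi}-o(1)\Big)\Big].
\end{align*}
Since $\int V=2(k_1+k_2)+E\ge4\bar k+E$, we arrive at
\[
A\int V\ge4\pi^2\Big[1+\frac1{\bar k}\Big(1-\frac{4\log2}\pi+\Big(\frac14-\frac1{2\pi}\Big)E-o(1)\Big)\Big].
\]
Because $4\log2<\pi$ and $E\ge-o(1)$, the right side eventually exceeds $4\pi^2$. This is a contradiction.
\end{proof}

\subsection{Round points and slits}

We can now prove the results stated in the introduction.

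\begin{proof}[Proof of Theorem \ref{main}]
The curve shrinks to a point by Lemma \ref{exist}.

Let $\beta\le4\pi$. By Propositions \ref{limit} and \ref{unique}, it suffices to show that $Q$ is bounded. If $\beta<4\pi$, this follows from \eqref{EQ} and the monotonicity of $\E$.

Suppose that $\beta=4\pi$ and $Q$ is unbounded. Then there are times $t_j\to T$ at which $Q\to\infty$ and
\[
0\le\frac d{dt}\log Q=\frac{4\pi}A-\frac2L\int V .
\]
Dilate these curves to have length $2\pi$. They then satisfy $c=1$, $A\to0$ and $A\int V\le4\pi^2$. The dilation multiplies $\int(V''+V)_-$ by $L(t_j)/2\pi$, so this integral tends to zero by \eqref{speed}. This contradicts Proposition \ref{critical}, and (i.) is proved.

Let $\beta>4\pi$. Now \eqref{EQ} and the monotonicity of $\E$ give a constant $C_1$, depending only on $\beta$, such that
\begin{equation}\label{almost}
Q(t_2)\ge Q(t_1)/C_1\qquad\text{for }T/2\le t_1\le t_2<T .
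\end{equation}
Hence either $Q\to\infty$ or $Q$ is bounded. The least width decreases in time, so by \eqref{width},
\[
\frac{A(0)}2=A(T/2)\le\frac{L(T/2)}2\cdot\frac{2\pi A(0)}{L(0)} .
\]
This gives $Q(T/2)\ge Q(0)/(2\pi^2)$. If $Q$ is bounded, Proposition \ref{limit} and \eqref{almost} produce a shrinker of rate $\beta$ with $Q\ge Q(0)/(2\pi^2C_1)$. By Proposition \ref{compact}, this is impossible once $Q(0)$ exceeds a constant depending only on $\beta$. This proves (ii.).
\end{proof}

For $\beta>4\pi$, the proof gives an alternative that holds for every convex initial curve. Either $Q\to\infty$, so that the curves rescaled to unit diameter subconverge to segments, or the curves $X/\sqrt{2\tau}$ subconverge smoothly to shrinkers.

\begin{proof}[Proof of Corollary \ref{loggage}]
Run the flow with $\beta=4\pi$. Since $d\theta=\kappa\,ds$,
\[
\E=\int\kappa\log\kappa\,ds-2\pi\log\frac LA .
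\]
By Proposition \ref{mono} and Theorem \ref{main}, this decreases to its value $-2\pi\log2$ on a circle, which is the inequality. If equality holds, then $\E$ is constant in time, so $V''+V=r/(2T)$ at $t=0$. After a translation and a dilation the initial curve is then a shrinker, and it is a circle by Proposition \ref{unique}.
\end{proof}

\section{Rate of collapse for slits}\label{rates}

A round point has length comparable to $\tau^{1/2}$. In this section we find the corresponding exponent for slits. It depends on $\beta$ until $\beta=6\pi$, where it reaches the limit imposed by Lemma \ref{exist}.

\begin{theorem}\label{rate}
Let $\beta>4\pi$ and $\alpha=\max\{2\pi/\beta,1/3\}$. Every convex solution of \eqref{flow} satisfies $L\le C\tau^\alpha$. If the initial curve is centrally symmetric and $Q\to\infty$, then
\[
\lim_{\tau\to0}\frac{\log L}{\log\tau}=\alpha .
\]
\end{theorem}

\begin{proof}
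Constants in this proof may depend on the solution.

\medskip
Step 1. The upper bound. By Lemma \ref{exist}, it suffices to prove $L\le C\tau^{2\pi/\beta}$. Let $u=-\log\tau$, and set
\[
\xi=\partial_u\log(\kappa\sqrt A)=\frac{\tau\kappa_t}\kappa-\frac12,\qquad
\zeta=-\frac12\partial_u\log Q=-\frac{\tau L_t}L-\frac12 .
\]
Then $\E_u=\int\xi+b\zeta$. For $t\ge T/2$, Lemma \ref{harnack} and Proposition \ref{mono} give $-\beta\le\E_u\le0$. By \eqref{evol},
\[
\frac d{dt}\int(V^2-V'^2)=2\int(\kappa_t+c_t)(V''+V)=2\int\Big(\frac{\kappa_t}\kappa\Big)^2+2b\Big(\frac{L_t}L\Big)^2 .
\]
By \eqref{dE}, $\E_u=\tau\int(V^2-V'^2)-\beta/2$. Differentiating this, we obtain
\begin{equation}\label{second}
\E_{uu}=\E_u+2\Big(\int\xi^2+b\zeta^2\Big).
\end{equation}

We integrate from time $T/2$ to time $t$, a $u$-interval of length $S=\log(T/2\tau)$. Let $x=\frac12\log\big(Q(t)/Q(T/2)\big)$. Then $\int\zeta\,du=-x$, and $\iint\xi\,d\theta\,du=2\pi x+O(1)$ by Lemma \ref{size}. Thus $\E$ changes by $-(\beta-4\pi)x+O(1)$. By \eqref{second} and the Cauchy--Schwarz inequality, either $x\le C$ or
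\[
2\beta(x-C)^2\le(\beta-4\pi)(x+C)\,S .
\]
In both cases $x\le\big(\frac12-\frac{2\pi}\beta\big)S+3C$. Since $L(t)=L(T/2)e^{x-S/2}$, the upper bound follows.

\medskip
Step 2. Estimates away from the tips. Assume now that the solution is centrally symmetric and that $Q\to\infty$. Its center is the origin. Let $\rho=\min h$ and $R=\max h$. Then $2\rho R\le A\le4\rho R$ and $4R\le L\le4(R+\rho)$, so
\[
\rho\asymp\sqrt{\tau/Q},\qquad R\asymp\sqrt{\tau Q},
\]
where $\asymp$ denotes equality up to bounded factors.

Fix $p$ with $1/2<p<1-\alpha=\min\{b/\beta,2/3\}$. It is enough to show that $\rho/\tau^p$ is bounded, since then $L\ge\tau^{1-p}/C$. Choose $\delta>0$, $q\in(3/2,2)$ and $\sigma>0$ with
\[
(1-4\delta)\,b/\beta>p,\qquad q(2p-1)=1/2-\sigma .
\]

At a given time, rotate the curve so that it lies in $\{|y|\le\rho\}$. Let $\pm P$ be points on it with $|P|=R$. If $\rho/R$ is small, then a point $X$ of the curve with $|X|\le(1-\delta)R$ can be written as $\lambda P+(0,v)$, with $|\lambda|\le1-\delta/2$ and $|v|\le2\rho$. At such a point $|P\cdot\nu|\le h$, so $h\le(1-\delta/2)h+2\rho$, that is, $h\le4\rho/\delta$. By \eqref{speed} there is therefore a time $t_0\ge T/2$ after which
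\begin{equation}\label{sides}
V\le\frac C{\sqrt{\tau Q}},\qquad\kappa V\le\frac\sigma{2\tau},\qquad ch\le\frac14\qquad\text{wherever }|X|\le(1-\delta)R .
\end{equation}

\medskip
Step 3. The sides are flat. Suppose that $\rho/\tau^p$ is unbounded. Then there are times $t_*$, arbitrarily close to $T$, at which it attains its maximum over $[t_0,t_*]$. A star denotes a value at $t_*$, and the constants below do not depend on $t_*$. On $[t_0,t_*]$ we have $Q\ge Q_*(\tau_*/\tau)^{2p-1}/C$, and so
\begin{equation}\label{record}
\tau^{\sigma-1/2}Q^{-q}\le CN,\qquad N:=\tau_*^{\sigma-1/2}Q_*^{-q}.
\end{equation}

Let $X_0$ be a point of the curve at time $t_*$ with $|X_0|\le(1-2\delta)R_*$. Consider the part $\Omega$ of the solution where $t_0\le t\le t_*$ and $|X-X_0|\le\delta R(t)$. Since $R$ decreases in time, \eqref{sides} holds on $\Omega$.

We now use the normal parametrization \eqref{flow}, with arclength $s$ and $\square=\partial_t-\partial_s^2$. Then $\square X=-c\nu$, and $\square\kappa=\kappa^2V\le\frac\sigma{2\tau}\kappa$ on $\Omega$. Let $Y=|X-X_0|^2/\tau$. By symmetry and nesting, $(X-X_0)\cdot\nu\le2h$, so $\square Y\ge(Y-3)/\tau$ on $\Omega$. Also $Y_s^2\le4Y/\tau$. Therefore $\square(Y^2)\ge(2Y^2-14Y)/\tau\ge-25/\tau$, and
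\[
\psi=\tau^{-\sigma}\Big(Y^2+\frac{50}\sigma\Big)\qquad\text{satisfies}\qquad\square\psi\ge\frac\sigma{2\tau}\psi\quad\text{on }\Omega .
\]

Where $|X-X_0|=\delta R$, we have $Y\ge Q/C$. There \eqref{sides} and \eqref{record} give
\[
\kappa\le C\tau^{\sigma-1/2}Q^{-5/2}\psi\le CN\psi .
\]
At $t=t_0$ we also have $\kappa\le CN\psi$, since \eqref{record} at $t_0$ bounds $N$ from below. By the maximum principle, $\kappa\le CN\psi$ on $\Omega$. As $q>3/2$, it follows that
\[
\kappa(X_0,t_*)\le C\tau_*^{-1/2}Q_*^{-q}=o(\rho_*/R_*^2)\qquad\text{as }t_*\to T .
\]

\medskip
Step 4. Conclusion. By Step 3, at time $t_*$ the four arcs of length $(1-3\delta)R_*$ issuing from the points $(0,\pm\rho_*)$ stay within $o(\rho_*)$ of their tangent segments. For $t_*$ near $T$ this gives $A_*\ge(1-4\delta)\rho_*L_*$, and hence
\[
c_*=\frac b{L_*}\ge(1-4\delta)\frac{b\rho_*}{\beta\tau_*}>\frac{p\rho_*}{\tau_*}.
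\]
On the other hand $h_t\le-c$, so for $t_0\le t\le t_*$,
\[
\rho_*+\int_t^{t_*}c\,dt\le\rho(t)\le\rho_*(\tau/\tau_*)^p .
\]
Letting $t\to t_*$ gives $c_*\le p\rho_*/\tau_*$, a contradiction.
\end{proof}

By Theorem \ref{main}(ii.), the second assertion applies to every sufficiently thin centrally symmetric curve, so the exponent in the first assertion cannot be improved. We do not determine the rate for slits without central symmetry.

\end{document}
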